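# A short proof of uniqueness and mixing for the supercritical loop O(1) and random current models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hansen and Klausen proved that the supercritical loop O(1) model on $\mathbb Z^d$, $d\ge2$, has a unique Gibbs measure, and that this measure is exponentially ratio weak mixing. We give a short proof of their theorem. For $d\ge3$ the only inputs are Griffiths' inequalities and long-range order in slabs. The main step is a reverse Griffiths inequality, proved by multiplying polynomials with nonnegative coefficients. The argument uses no renormalisation, no unique-crossing estimate and no earlier mixing theorem.

## 1. Introduction

### The theorems

Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$, and let $E_n$ be its edge set. For a finite subgraph $G$ of $\mathbb Z^d$, let $\partial_vG$ be the set of its vertices that have a neighbour outside $G$. For an edge set $\eta$, let $\partial\eta$ be the set of vertices of odd degree in $\eta$, called its *sources*.

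Fix $x=\tanh\beta\in(0,1]$, and let $x_c=\tanh\beta_c$, where $\beta_c$ is the critical inverse temperature of the Ising model on $\mathbb Z^d$. For a finite edge set $E$ and a vertex set $A$, put
$$Z_E(A)=\sum_{\eta\subseteq E:\ \partial\eta=A}x^{|\eta|}.$$
When $Z_E(A)>0$, the loop O(1) measure $\ell^A_E$ gives probability $x^{|\eta|}/Z_E(A)$ to each $\eta\subseteq E$ with $\partial\eta=A$. In subscripts, a graph stands for its edge set.

A probability measure on edge sets of $\mathbb Z^d$ is *Gibbs* if, for every finite $E$, the conditional law of $\eta\cap E$ given $\eta\setminus E$ is almost surely $\ell_E^{\partial(\eta\setminus E)}$. A measure $\nu$ is *exponentially ratio weak mixing* if there are $c,C>0$ such that
$$|\nu[\mathcal E\cap\mathcal E']-\nu[\mathcal E]\nu[\mathcal E']|\le Ce^{-cn}\,\nu[\mathcal E]\nu[\mathcal E']$$
for all $n\ge1$, all events $\mathcal E$ depending on $E_n$, and all events $\mathcal E'$ depending on the edges outside $E_{2n}$.

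**Theorem 1** ([HK, Theorem 1.1]). *Let $d\ge2$ and $x>x_c$. There is a measure $\ell$ such that $\ell^{A_N}_{G_N}\to\ell$ for every exhaustion $G_N\nearrow\mathbb Z^d$ and all $A_N\subseteq\partial_vG_N$ for which these measures are defined. It is the unique Gibbs measure, and it is exponentially ratio weak mixing.*

The random current $\mathbf P^A_G$ is a family of independent Poisson($\beta$) variables on the edges of $G$, conditioned so that the set of edges with odd value has sources $A$.

**Theorem 2** ([HK, Theorem 1.2]). *Let $d\ge2$ and $\beta_c<\beta<\infty$. There is a measure $\mathbf P$ such that $\mathbf P^{A_N}_{G_N}\to\mathbf P$ for all $G_N$ and $A_N$ as above. Both $\mathbf P$ and $\mathbf P\otimes\mathbf P$ are exponentially ratio weak mixing.*

### Previous proofs

The case $d=2$ is classical, by planar duality. For $d\ge3$ I know of two proofs. Both rest on Bodineau's slab theorem [Bo].

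Hansen and Klausen [HK] couple the loop model to a conditioned FK-Ising model and prove that annuli have unique crossings. They then apply the exponential mixing theorem of Duminil-Copin, Goswami and Raoufi [DGR], whose proof uses coarse graining and a difficult multi-valued map argument. A theorem of Alexander [Al] upgrades weak mixing to ratio weak mixing.

Gunaratnam, Panagiotis, Panis and Severo [GPPS] avoid [DGR] and [Al] by proving local uniqueness for double random currents. They represent a current as a sprinkled current on a modified graph and transfer surface-order disconnection bounds from the FK-Ising model. They then merge clusters by a sprinkling argument from [Se]. Renormalisation and the switching lemma give ratio mixing.

More recently, Ge, Li, Mei and Xia [GLMX] gave a further proof of the decay of truncated correlations from [DGR], using the XOR-Ising model and FK coarse graining.

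### What is new

The new ingredient is Proposition 5, an inequality between four partition functions that holds with arbitrary background sources. It is deduced directly from the lower bound on the two-point function in slabs. Its error is multiplicative, so ratio mixing follows by telescoping. This replaces all the steps listed above that come after the slab theorem.

For $d\ge3$ the same proof allows infinitely many sources in the bulk, which answers a question of [HK] in these dimensions. It also reproves the FK-Ising mixing theorem that [HK] takes as input. Both points are in Section 6.

Several ideas come from earlier work. The variable $\tau$ below is Ginibre's product of two Ising copies [Gi]. Gaining a constant factor in each of many disjoint slabs is the strategy of Pisztora [Pi] and of [HK], and it appears for currents in the preprint [AD]. Reducing mixing to the joining of two long paths is a step in [DGR].

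## 2. Notation and inputs

We write $+$ for symmetric difference and $ab$ for $\{a\}+\{b\}$. An edge is identified with its pair of endpoints, so $\partial\eta=\sum_{e\in\eta}e$. A set is *even* if it has even cardinality. Distances are $\ell^1$ distances unless stated otherwise. Constants depend only on $d$ and $x$.

Let $V(E)$ be the set of endpoints of edges of $E$. If $E$ is connected, then $Z_E(S)>0$ exactly when $S$ is an even subset of $V(E)$: pair up the points of $S$ and add paths joining the pairs.

By the high-temperature expansion, $\langle\sigma_S\rangle_E:=Z_E(S)/Z_E(\emptyset)$ is the Ising correlation on $E$ with free boundary conditions. We use the following published results.

**(G) Griffiths' inequalities** [Gr, KS]. For all finite $S$ and $T$,
$$Z_E(S+T)\ge\langle\sigma_T\rangle_E\,Z_E(S),$$
and $\langle\sigma_T\rangle_E$ is nondecreasing in $E$. In particular, $\langle\sigma_{ac}\rangle_E\ge\langle\sigma_{ab}\rangle_E\langle\sigma_{bc}\rangle_E$, and $\langle\sigma_e\rangle_E\ge x$ for $e\in E$.

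**(S) Long-range order in slabs** ([Bo]; see [Se, Theorem 1.1] for this formulation and a short proof). If $d\ge3$ and $x>x_c$, there are an integer $L\ge0$ and $\alpha_0>0$ such that $\langle\sigma_{0a}\rangle_{\mathcal S}\ge\alpha_0$ for every box $\mathcal S=[-L,L]^{d-2}\times[-N,N]^2$ and every $a\in\mathcal S$.

In those papers $\langle\sigma_{0a}\rangle_{\mathcal S}$ is written as a free FK-Ising connection probability. Both (G) and (S) extend to $x=1$, where $\langle\sigma_{ab}\rangle=1$ on connected graphs.

For $d=2$ we use the Markov property and FKG monotonicity of the Ising model [FV, Chapter 3], together with the following.

**(P) Planar sharpness** ([ABF]; in this form, [DRT, Theorem 1.6]). On $\mathbb Z^2$ we have $x_c=e^{-2\beta_c}=\sqrt2-1$. At any inverse temperature $\beta^*<\beta_c$, the mean $m_r$ of the spin at the centre of $\Lambda_r$ with plus boundary conditions decays exponentially in $r$.

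## 3. A reverse Griffiths inequality

Throughout this section $d\ge3$ and $x>x_c$.

### Plates

Put $h=2L$. A *plate* is an image of $[0,h]\times[0,r]^{d-1}$, for some integer $r\ge0$, under a symmetry of $\mathbb Z^d$. We view it as an induced subgraph.

**Lemma 3.** *There is $\alpha\in(0,1]$ such that $\langle\sigma_{ab}\rangle_P\ge\alpha$ for every plate $P$ and all $a,b\in P$.*

*Proof.* We use (G) throughout. If $r<h$, the correlation is at least $x^{dh}$.

Suppose $r\ge h$ is even. Two points of $P$ that differ in one coordinate lie in a common copy of $[0,h]^{d-2}\times[0,r]^2$ inside $P$. Passing through the centre of this copy, (S) shows that their correlation is at least $\alpha_0^2$. Changing one coordinate at a time gives $\langle\sigma_{ab}\rangle_P\ge\alpha_0^{2d}$.

If $r>h$ is odd, every point of $P$ is within distance $d$ of $[0,h]\times[0,r-1]^{d-1}$. This costs a further factor $x^{2d}$. ∎

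**Lemma 4.** *Suppose the vertex sets $X$ and $Y$ both meet a plate $P$. Then there are $a\in X\cap P$ and $b\in Y\cap P$ such that one of the following holds:*

- *$a$ and $b$ are within distance $h+d$ of each other;*
- *$a$ and $b$ are both within distance $d$ of a plate $Q\subseteq P$ that is disjoint from $X\cup Y$.*

*Proof.* Take $P=[0,h]\times[0,r]^{d-1}$, and let $\pi$ delete the first coordinate. Choose $a\in X\cap P$ and $b\in Y\cap P$ to minimise $k=|\pi a-\pi b|_\infty$. If $k\le1$, the first alternative holds.

Otherwise, choose a lattice cube $\prod_j[s_j,s_j+k]\subseteq[0,r]^{d-1}$ containing $\pi a$ and $\pi b$, and let
$$Q=[0,h]\times\prod_j[s_j+1,s_j+k-1].$$
Both $a$ and $b$ are within distance $d$ of $Q$. Every $z\in Q$ satisfies $|\pi z-\pi a|_\infty<k$ and $|\pi z-\pi b|_\infty<k$. By minimality of $k$, the point $z$ lies in neither $Y$ nor $X$. ∎

### Polynomials with nonnegative coefficients

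Attach a variable $\tau_z\in\{\pm1\}$ to each vertex, and put $\tau_S=\prod_{z\in S}\tau_z$, so that $\tau_S\tau_T=\tau_{S+T}$. A function $f$ of finitely many of these variables has a unique expansion $f=\sum_S\hat f(S)\tau_S$. Write $f\succeq0$ if all the coefficients $\hat f(S)$ are nonnegative. This property is preserved by sums and products.

Let $t\ge0$. We say that $f$ *ties $a$ to $b$ with strength $t$* if $f\succeq0$ and
$$\hat f(S+ab)\ge t\,\hat f(S)\quad\text{for all }S.$$
The displayed condition is equivalent to $(1-t\tau_{ab})f\succeq0$. Two rules follow, the first from the displayed form and the second from the equivalent form.

**(R1)** If $f$ ties $a$ to $b$ with strength $s$, and $b$ to $c$ with strength $t$, then it ties $a$ to $c$ with strength $st$.

**(R2)** If $f$ ties $a$ to $b$ with strength $t$ and $g\succeq0$, then $fg$ ties $a$ to $b$ with strength $t$.

For a finite edge set $E$ and a finite vertex set $D$, define
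$$F_E^D=\sum_S Z_E(S)\,Z_E(S+D)\,\tau_S .$$
Applying (G) to each of the two factors shows that, whatever $D$ is,
$$F_E^D\text{ ties }a\text{ to }b\text{ with strength }\langle\sigma_{ab}\rangle_E^2.\tag{1}$$

There is a second formula for this polynomial:
$$F_E^D=\sum_{\eta\subseteq E:\ \partial\eta=D}\ \prod_{e\in E}w_e(\eta),\qquad w_e(\eta)=\begin{cases}x(1+\tau_e),&e\in\eta,\\ 1+x^2\tau_e,&e\notin\eta.\end{cases}\tag{2}$$
Indeed, $F_E^D$ is the sum of $x^{|\eta'|+|\eta''|}\prod_{e\in\eta'}\tau_e$ over all pairs $\eta',\eta''\subseteq E$ with $\partial(\eta'+\eta'')=D$. Fix $\eta=\eta'+\eta''$. An edge of $\eta$ lies in exactly one of the two sets and contributes $x\tau_e+x$. Any other edge lies in neither or in both, and contributes $1+x^2\tau_e$.

In both cases of (2), comparing the two coefficients shows that
$$w_e(\eta)\text{ ties the endpoints of }e\text{ with strength }x^2.\tag{3}$$

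### The inequality

Set
$$t=\alpha^2x^{2h+4d}\in(0,1],\qquad \rho=\frac{1-t}{1+t}\in[0,1).$$

**Proposition 5.** *Let $E$ be a finite edge set, $u\ne v$ two vertices, and $T$ a finite vertex set containing neither. Let $P_1,\dots,P_m$, with $m\ge1$, be disjoint plates whose edges belong to $E$. Suppose that every path in $E$ from $\{u,v\}$ to $T$ meets every $P_i$. Then for every finite vertex set $S$,*
$$Z_E(S+uv)\,Z_E(S+T)\ \ge\ \frac{1-\rho^m}{1+\rho^m}\;Z_E(S)\,Z_E(S+uv+T).$$

For $S=\emptyset$, this reverses Griffiths' inequality $\langle\sigma_{uv+T}\rangle\ge\langle\sigma_{uv}\rangle\langle\sigma_T\rangle$ up to a factor exponentially close to $1$.

*Proof.* Let $D=uv+T$. It suffices to prove
$$(1-t\tau_{uv})^m\,F_E^D\succeq0.\tag{4}$$
To see this, put $\theta=(1-\rho^m)/(1+\rho^m)$. Evaluating at $\tau_{uv}=\pm1$ shows that $(1-t\tau_{uv})^m$ is a positive multiple of $1-\theta\tau_{uv}$. So (4) says that $F_E^D$ ties $u$ to $v$ with strength $\theta$, and this is the assertion.

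*Step 1: fix the components of $u$ and $v$.* Let $H_i$ be the edge set of $P_i$, and let $H_0$ be the rest of $E$. Consider a term $\eta$ of (2). Let $X$ and $Y$ be the vertex sets of the components of $u$ and $v$ in $\eta$. Let $\Gamma$ be the set of edges of $E$ with an endpoint in $X\cup Y$. Put
$$\gamma=\eta\cap\Gamma,\qquad D_i=\partial\big(\eta\cap(H_i\setminus\Gamma)\big)\quad(0\le i\le m).$$
Note that $\gamma$ determines $X$, $Y$ and $\Gamma$.

Sort the terms of (2) into classes according to $(\gamma,D_0,\dots,D_m)$. A class consists exactly of the sets $\gamma\cup\eta_0\cup\dots\cup\eta_m$ with $\eta_i\subseteq H_i\setminus\Gamma$ and $\partial\eta_i=D_i$. Indeed, all these sets have the same sources. They also have the same components at $u$ and $v$, because the $\eta_i$ do not touch $X\cup Y$. The sum over a class therefore factorises as
$$f=f_0f_1\cdots f_m,\qquad f_i=F^{D_i}_{H_i\setminus\Gamma}\prod_{e\in H_i\cap\Gamma}w_e(\gamma)\ \succeq0 .$$
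It is enough to show that $(1-t\tau_{uv})^mf\succeq0$ for each class.

The product $f$ contains the factor $1+\tau_e$ for every $e\in\gamma$. Hence
$$f(\tau)=0\quad\text{unless }\tau\text{ is constant on }X\text{ and constant on }Y.\tag{5}$$
If $X=Y$, this gives $(1-t\tau_{uv})^mf=(1-t)^mf\succeq0$.

Assume from now on that $X\ne Y$. Every component of $\eta$ contains an even number of points of $D$, so both $X$ and $Y$ meet $T$. Hence both meet every $P_i$.

*Step 2: each plate ties $X$ to $Y$.* Fix $i\ge1$. The polynomial $f_i$ ties the endpoints of every edge of $P_i$ with strength $x^2$. For edges in $\Gamma$ this follows from (3) and (R2). For the other edges it follows from (1), (G) and (R2).

If a plate $Q\subseteq P_i$ is disjoint from $X\cup Y$, then its edges lie in $H_i\setminus\Gamma$. By (1), (G), Lemma 3 and (R2), $f_i$ ties any two points of $Q$ with strength $\alpha^2$.

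Take $a_i\in X$ and $b_i\in Y$ from Lemma 4 applied to $P_i$. In either alternative of that lemma, (R1) shows that $f_i$ ties $a_i$ to $b_i$ with strength $t$. That is,
$$(1-t\tau_{a_ib_i})f_i\succeq0 .$$

*Step 3: multiply.* By (5), wherever $f\neq0$ we have $\tau_{a_ib_i}=\tau_{uv}$ for all $i$. So, as functions of $\tau$,
$$(1-t\tau_{uv})^mf=f_0\prod_{i=1}^m\big[(1-t\tau_{a_ib_i})f_i\big].$$
Every factor on the right is $\succeq0$. Summing over the classes proves (4). ∎

## 4. The influence of boundary sources

**Proposition 6.** *Let $d\ge2$ and $x>x_c$. There are $c,C>0$ such that, for all $n\ge1$, all even $A,A'\subseteq\partial_v\Lambda_{2n}$ and all events $\mathcal E$ depending on $E_n$,*
$$\ell^A_{\Lambda_{2n}}[\mathcal E]\le(1+Ce^{-cn})\,\ell^{A'}_{\Lambda_{2n}}[\mathcal E].\tag{6}$$
*If $d\ge3$, this holds for all even $A,A'\subseteq\Lambda_{2n}$ with $A+A'\subseteq\partial_v\Lambda_{2n}$.*

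*Proof.* The annulus $R=E_{2n}\setminus E_n$ is connected, and $V(R)=\Lambda_{2n}\setminus\Lambda_{n-1}$. For $\zeta\subseteq E_n$, let
$$p(\zeta)=\ell^A_{\Lambda_{2n}}[\eta\cap E_n=\zeta]=\frac{x^{|\zeta|}Z_R(A+\partial\zeta)}{Z_{E_{2n}}(A)},$$
and define $p'$ in the same way from $A'$. We have $p(\zeta)>0$ exactly when $A+\partial\zeta\subseteq V(R)$. Since $A+A'\subseteq V(R)$, the laws $p$ and $p'$ have the same support. Finitely many values of $n$ can therefore be absorbed into $C$, and we may assume that $n$ is large.

**The case $d\ge3$.** On even subsets of $V(R)$, define $g=\log Z_R$ and $\Delta_Ug(S)=g(S+U)-g(S)$.

Let $u\ne v$ be in $\partial_v\Lambda_n$, and let $e$ be an edge with both endpoints in $\partial_v\Lambda_{2n}$. Then $e$ lies in one face of $\Lambda_{2n}$, say $\{z_1=2n\}$. The region $\{z\in\Lambda_{2n}:z_1>n\}$ contains $m=\lfloor n/(h+1)\rfloor$ disjoint plates of the form $[j,j+h]\times[-2n,2n]^{d-1}$. Each of them meets every path in $R$ from $\{u,v\}$ to $e$. Apply Proposition 5 with $E=R$ and $T=e$, once to $S$ and once to $S+uv$. This gives
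$$|\Delta_{uv}\Delta_eg(S)|\le\log\frac{1+\rho^m}{1-\rho^m}\le\frac{2\rho^m}{1-\rho}\qquad\text{for all even }S\subseteq V(R).$$

An even set $U\subseteq\partial_v\Lambda_n$ is a sum of at most $|\Lambda_{2n}|$ such pairs $uv$. An even set $T\subseteq\partial_v\Lambda_{2n}$ is a sum of at most $|\Lambda_{2n}|$ such edges $e$, taken from a spanning tree of $\partial_v\Lambda_{2n}$. Telescoping in both variables, using $\Delta_{U+U'}g(S)=\Delta_Ug(S+U')+\Delta_{U'}g(S)$, we obtain
$$|\Delta_U\Delta_Tg(S)|\le\varepsilon_n:=|\Lambda_{2n}|^2\,\frac{2\rho^m}{1-\rho}.$$

Now let $\zeta,\zeta'$ be in the common support of $p$ and $p'$. Take $S=A+\partial\zeta$, $T=A+A'$ and $U=\partial\zeta+\partial\zeta'$. The set $U$ is even and lies in $\Lambda_n\cap V(R)=\partial_v\Lambda_n$. Hence
$$\frac{p(\zeta)\,p'(\zeta')}{p'(\zeta)\,p(\zeta')}=\exp\big(\Delta_U\Delta_Tg(S)\big)\le e^{\varepsilon_n}.$$
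Clearing denominators and summing over $\zeta'$ gives $p(\zeta)\le e^{\varepsilon_n}p'(\zeta)$. Since $\varepsilon_n$ decays exponentially, (6) follows.

**The case $d=2$.** This is the classical duality argument. Define $\beta^*$ by $e^{-2\beta^*}=x$, so that $\beta^*<\beta_c$ by (P). Let $\Lambda_k^*$ be the set of unit lattice squares contained in $[-k,k]^2$.

Choose a subset $\eta_0$ of the boundary cycle of $\Lambda_{2n}$ with $\partial\eta_0=A$. Each edge of this cycle borders its own square outside $\Lambda_{2n}^*$. Give that square spin $-1$ if the edge is in $\eta_0$, and spin $+1$ otherwise. Let $\mu$ be the Ising measure on $\Lambda^*_{2n}$ at $\beta^*$ with this boundary condition.

The set of edges of $E_{2n}$ separating opposite spins is $\eta_0$ plus the boundaries of the minus squares of $\Lambda_{2n}^*$. Boundaries of squares form a basis of the cycle space, and each separating edge has weight $x$. So this set has law $\ell^A_{\Lambda_{2n}}$. Its intersection with $E_n$ is determined by the spins $\xi$ on $I=\Lambda^*_{n+1}$. Define $\mu'$ in the same way from $A'$. It remains to compare $\mu(\xi)$ with $\mu'(\xi)$.

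Let $k=\lfloor3n/2\rfloor$ and $r=\lfloor n/2\rfloor-2$. Let $\psi$ denote the spins on the ring $M=\Lambda_k^*\setminus\Lambda_{k-1}^*$. Fix arbitrary spins on $I$ and outside $\Lambda^*_{2n}$, and let $\nu$ be the resulting law of $\psi$. Let $\nu^+$ be this law when all the fixed spins are $+1$.

By monotonicity, $\nu^+$ stochastically dominates $\nu$. The box of radius $r$ around any square of $M$ contains no fixed spin, so under both laws each spin has mean in $[-m_r,m_r]$. A monotone coupling and a union bound give $\|\nu-\nu^+\|_{TV}\le\delta:=|M|m_r$. Hence any two mixtures $\nu_1,\nu_2$ of such laws satisfy
$$1-2\delta\le\sum_\psi\min\{\nu_1(\psi),\nu_2(\psi)\}\le\sum_\psi\sqrt{\nu_1(\psi)\nu_2(\psi)}\le1.$$

The ring $M$ separates $I$ from the boundary, so $\mu(\xi\mid\psi)=\mu'(\xi\mid\psi)$. By Bayes' formula,
$$\mu(\xi)\,\mu(\psi\mid\xi)\,\mu'(\psi)=\mu'(\xi)\,\mu'(\psi\mid\xi)\,\mu(\psi).$$
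Taking square roots and summing over $\psi$ gives $(1-2\delta)\sqrt{\mu(\xi)}\le\sqrt{\mu'(\xi)}$. By (P), $\delta$ decays exponentially in $n$, and (6) follows. ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* Let $\mathcal M_n$ be the set of probability measures whose marginal on $E_{2n}$ is a mixture of the measures $\ell^A_{\Lambda_{2n}}$ with $A\subseteq\partial_v\Lambda_{2n}$ even. By averaging, (6) holds between any two members of $\mathcal M_n$.

Conditioning on $\eta\setminus E_{2n}$ shows that $\mathcal M_n$ contains $\ell^{A_N}_{G_N}$ as soon as $G_N$ contains $E_{2n}$. It also contains every Gibbs measure. So for each local event $\mathcal E$, the sequence $\ell^{A_N}_{G_N}[\mathcal E]$ is Cauchy. Its limit does not depend on $(G_N,A_N)$, and it equals the probability of $\mathcal E$ under any Gibbs measure. By compactness these limits define a probability measure $\ell$, and no other measure can be Gibbs.

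The measure $\ell$ is itself Gibbs. For finite $E$ and large $N$, the conditional law of $\eta\cap E$ given $\eta\setminus E$ under $\ell^{A_N}_{G_N}$ is $\ell_E^{V(E)\cap\partial(\eta\setminus E)}$. This kernel depends on finitely many edges, so the identity passes to the limit. Moreover $\partial\eta=\emptyset$ holds $\ell$-almost surely, so $\partial(\eta\setminus E)\subseteq V(E)$.

Finally, let $\mathcal E$ depend on $E_n$, and put $\kappa_n=1+Ce^{-cn}$. The Gibbs property and (6) give
$$\kappa_n^{-1}\,\ell[\mathcal E]\le\ell[\mathcal E\mid\eta\setminus E_{2n}]\le\kappa_n\,\ell[\mathcal E]\quad\text{almost surely.}\tag{7}$$
Integrating (7) over an event $\mathcal E'$ depending on the edges outside $E_{2n}$ gives ratio weak mixing. ∎

*Proof of Theorem 2.* Under $\mathbf P^A_G$, the set $\eta$ of edges with odd value has law $\ell^A_G$, because $\sinh\beta/\cosh\beta=x$. Given $\eta$, the values are independent Poisson variables, each conditioned on its parity. Define $\mathbf P$ by applying the same edge-by-edge rule to $\eta\sim\ell$. Convergence, in total variation on every finite edge set, follows from Theorem 1.

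The rule acts independently on different edges, so (7) holds for $\mathbf P$, with conditioning on the current outside $E_{2n}$. In other words, the conditional law on $E_n$ has density in $[\kappa_n^{-1},\kappa_n]$ with respect to the unconditional law. For two independent copies the densities multiply, so (7) holds for $\mathbf P\otimes\mathbf P$ with $\kappa_n^2$ in place of $\kappa_n$. Both measures are therefore exponentially ratio weak mixing. ∎

## 6. Two further consequences

Hansen and Klausen also treat finitely many sources in the bulk, and they ask what happens with infinitely many. For $B\subseteq\mathbb Z^d$, call a measure *Gibbs with sources $B$* if its conditional laws on finite edge sets $E$ are $\ell_E^{B+\partial(\eta\setminus E)}$.

**Corollary 7.** *Let $d\ge3$, $x>x_c$, and let $B\subseteq\mathbb Z^d$ be any set, finite or infinite. There is exactly one Gibbs measure $\ell^B$ with sources $B$. It is the limit of $\ell^{A_N}_{G_N}$ whenever $G_N\nearrow\mathbb Z^d$, the set $A_N$ agrees with $B$ on $V(G_N)\setminus\partial_vG_N$, and these measures are defined. It is exponentially ratio weak mixing, with constants independent of $B$. The corresponding currents converge and mix in the same way.*

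*Proof.* In Section 5, define $\mathcal M_n$ using the even sets $A\subseteq\Lambda_{2n}$ that agree with $B$ on $\Lambda_{2n-1}$. The last sentence of Proposition 6 gives (6) for these sets. Replace $\partial(\eta\setminus E)$ by $B+\partial(\eta\setminus E)$, and $\partial\eta=\emptyset$ by $\partial\eta=B$. The proofs are otherwise unchanged. ∎

**FK-Ising mixing.** The free FK-Ising measure on $G$ with $p=2x/(1+x)$ is the law of the union of $\eta\sim\ell_G^\emptyset$ and an independent Bernoulli($x$) percolation [GJ]. This is again an independent edge-by-edge rule. The proof of Theorem 2 therefore shows that the infinite-volume free FK-Ising measure is exponentially ratio weak mixing for $p>p_c$. This recovers the mixing theorem of [DGR].

The method relies on Griffiths' inequalities for the Ising model. I make no claim about the $q$-flow results of [HK] for $q>2$, or about the local uniqueness theorem of [GPPS].
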